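\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}

\begin{document}

\title[An elementary degeneration of terminal fourfolds]{An elementary proof
that rationality does not \\ specialize among terminal fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We write down a pencil of double covers of $\bP^4$ with terminal singularities
in which one member over the affine line is stably irrational and all the
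others are rational. This reproves a theorem of Perry by a short computation,
without decompositions of the diagonal or deformation invariance of terminal
singularities.
\end{abstract}

\maketitle

\section{Introduction}

A limit of rational varieties need not be rational: smooth cubic surfaces can
degenerate to a cone over an elliptic curve. The singularities of the limit are
to blame. Indeed, Kontsevich and Tschinkel~\cite{KT} proved that rationality
specializes in smooth projective families, following the corresponding theorem
of Nicaise and Shinder~\cite{NS} for stable rationality. One may ask what
happens for the singularities of minimal models.

\begin{question}
\label{question-specialization}
In a flat projective family of complex varieties with terminal singularities,
must a limit of rational fibers be rational?
\end{question}

Up to dimension $3$ the answer is yes, by results of de Fernex and
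Fusi~\cite{dFF} and of Hacon and M\textsuperscript{c}Kernan~\cite{HM}.
Totaro~\cite{totaro} gave counterexamples in each dimension at least $5$, and
Perry~\cite{perry} settled the remaining case by constructing a counterexample
of dimension $4$ over a Zariski open neighborhood $U$ of $0 \in \bA^1$. We give
an elementary proof of Perry's theorem, in the following explicit form with
$U = \bA^1$.

\begin{theorem}
\label{main-theorem}
The hypersurfaces $\cX_t \subset \bP(1^5,2)$ with equations
\begin{equation}
\label{equation-family}
y^2 = (x_2^2 - x_0^2)(x_2^2 - x_1^2) + x_0x_1x_3^2 + t^2x_3^2x_4^2
\end{equation}
form a flat projective family of fourfolds $\cX \to \bA^1$ with these
properties:
\begin{enumerate}
\item $\cX_t$ is terminal for every $t$.
\item $\cX_t$ is rational whenever $t \neq 0$.
\item $\cX_0$ is not stably rational.
\end{enumerate}
\end{theorem}

\begin{remark}
As in~\cite{totaro, perry}, the families $\cX \times \bP^m$ then answer
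Question~\ref{question-specialization} negatively in all dimensions at
least~$4$.
\end{remark}

The shape of the construction is due to Totaro and Perry. One takes the cone
over a stably irrational Fano variety $Y$ of index $2$, and perturbs its
equation so that it can be solved for the cone variable. Perry's $Y$ is a very
general quartic double solid, and his proof has two substantial inputs. Stable
irrationality of $Y$ is Voisin's theorem~\cite{voisin}, which is proved by
specializing a decomposition of the diagonal to the nodal double solid of Artin
and Mumford~\cite{AM}. Terminality of the nearby fibers comes from Nakayama's
theorem that this condition is open in
families~\cite[Corollary~VI.5.3]{nakayama}. Perry also noted that a stably
irrational smooth cubic threefold would serve as $Y$. Such cubics are now known
to exist, by the work of Engel, de Gaay Fortman, and Schreieder~\cite{EGS} on
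the integral Hodge conjecture, but this route replaces Voisin's theorem by a
harder one.

Our proof uses none of these results. The point is that $Y$ does not have to be
smooth: a branch quartic with isolated double points is good enough. So we can
work directly with a singular double solid carrying a Brauer class, and choose
it to make that class as easy to see as possible. Our choice is birational to
the conic bundle
\begin{equation}
\label{equation-conic}
y^2 - ab\,x^2 = (1-a^2)(1-b^2),
\end{equation}
on which the Steinberg relation gives $(a,1-b^2) = (b,1-a^2)$. Comparing the two
sides shows in a few lines that this class is nonzero and unramified.
Terminality of all the fibers is then read off from their canonical forms.
Beyond general foundations, we quote only three textbook facts about quaternion
algebras.

The obstruction we use is that of Artin and Mumford, and $Y$ is a degenerate
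case of their example: its branch quartic is the determinant of the symmetric
tridiagonal matrix with diagonal $x_0,x_0,x_1,x_1$ and off-diagonal
$x_2, \sqrt{-1}\,x_3, x_2$. The device of two symbols that become equal on a
quadric and never ramify simultaneously belongs to Colliot-Th\'el\`ene and
Ojanguren~\cite{CTO}; see Ottem~\cite{ottem} for a recent application with
similarly sparse equations. The terminality criterion in
Lemma~\ref{lemma-double} is a known property of singularities of type $cA$
(compare~\cite[1.42]{kollar}), of which we include a proof.

\subsection*{Conventions}
The ground field is $\bC$. On $\bP(1^5,2)$ the coordinates $x_0,\dots,x_4$ have
weight~$1$ and $y$ has weight~$2$, and $\partial_i$ means
$\partial/\partial x_i$. A divisor over a variety $W$ is a prime divisor $E$ on
a resolution of $W$. If $W$ is normal and Gorenstein, the discrepancy of $E$ is
$\ord_E(\omega)$, where $\omega$ generates the canonical sheaf of $W$ at a
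general point of the image of $E$. Then $W$ is terminal if all exceptional
divisors have positive discrepancy; it suffices to check this on one resolution.

\section{Proof of Theorem~\ref{main-theorem}}

Put
\[
h = (x_2^2 - x_0^2)(x_2^2 - x_1^2) + x_0x_1x_3^2,
\qquad F_t = h + (tx_3x_4)^2 .
\]
Equation~\eqref{equation-family} reads $y^2 = F_t$. It presents $\cX$ as a
finite flat double cover of $\bP^4 \times \bA^1$, so $\cX \to \bA^1$ is flat and
projective. The fiber $\cX_t$ is the double cover of $\bP^4$ branched along
$B_t = \{F_t = 0\}$. It is integral, since $F_t$ is not a square even after
setting $x_3 = 0$. The central fiber is the cone over the double solid
$Y = \{y^2 = h\}$, and its vertex is the point where
$x_0 = \dots = x_3 = y = 0$.

We begin with this fiber. For a field $L \supset \bC$ and $f,g \in L^\times$,
write $(f,g) \in \Br(L)[2]$ for the class of the associated quaternion algebra.
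Here are the facts we need.

\begin{itemize}
\item[(A)] The symbol $(f,g)$ is multiplicative in each entry, so it depends
only on $f$ and $g$ modulo squares. It satisfies the Steinberg relation
$(f,1-f) = 0$ for $f \neq 0,1$. See~\cite[Chapter~1]{GS}.

\item[(B)] (Witt) If $L'$ is the function field of the conic $y^2 - fx^2 = g$
over $L$, then the kernel of $\Br(L) \to \Br(L')$ is $\{0,(f,g)\}$.
See~\cite[Theorem~5.4.1]{GS}.

\item[(C)] Each discrete valuation $v$ of $L$ trivial on $\bC$, with residue
field $\kappa$, has a residue homomorphism
$\Br(L)[2] \to \kappa^\times/(\kappa^\times)^2$, which sends $(f,g)$ to the
reduction of $f^{v(g)}/g^{v(f)}$. Classes in its kernel are called unramified
at $v$. If $L$ is the function field of a stably rational complex variety, then
a class unramified at every $v$ is zero. See~\cite[\S1]{CTO}.
\end{itemize}

By the formula in (C), a symbol is unramified at $v$ if both entries are units,
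or if one entry is a square times a unit with reduction $\pm 1$.

\begin{lemma}
\label{lemma-X}
The fourfold $\cX_0$ is not stably rational.
\end{lemma}

\begin{proof}
On the chart $x_2 = 1$, rename $x_0,x_1,x_3$ as $a,b,x$. Then
$\bC(\cX_0) = K(x_4)$, where $K$ is the function field of the
conic~\eqref{equation-conic} over $k = \bC(a,b)$. By (C), it is enough to find a
nonzero class in $\Br(K)[2]$ that is unramified at every $v$. Consider
\[
\alpha = (a,1-b^2), \qquad \beta = (b,1-a^2) \qquad \text{in } \Br(k).
\]
The residue of $\alpha$ along $a = 0$ is the class of $1-b^2$, which is not a
square in $\bC(b)$. Thus $\alpha \neq 0$, and symmetrically $\beta \neq 0$. As
$-1$ is a square, (A) gives
\[
(a,1-a^2) = (a,1-a) + (-a,1+a) = 0,
\]
and likewise $(b,1-b^2) = 0$. The symbol of the conic is therefore
\[
\bigl(ab,\,(1-a^2)(1-b^2)\bigr) = \alpha + \beta .
\]
By (B), the classes $\alpha$ and $\beta$ have the same image
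$\gamma \in \Br(K)$, and $\gamma \neq 0$ because
$\alpha \notin \{0,\alpha+\beta\}$.

Let $v$ be a discrete valuation of $K$ trivial on $\bC$. If $v(b) \neq 0$, then
one of $1-b^2$ and $(1-b^2)/b^2$ is a unit with reduction $\pm 1$, so
$\gamma = (a,1-b^2)$ is unramified at $v$. If $v(a) \neq 0$, the same argument
applies to $\gamma = (b,1-a^2)$. Suppose finally that $a$ and $b$ are units.
Either $1-b^2$ is a unit, and $\gamma = (a,1-b^2)$ is unramified at $v$; or $b$
reduces to $\pm 1$, and $\gamma = (b,1-a^2)$ is unramified at $v$.
\end{proof}

The next lemma will handle every singular point of every fiber, except for the
vertex of~$\cX_0$.

\begin{lemma}
\label{lemma-double}
Let $W$ be a double cover of a smooth fourfold, branched along a divisor $B$.
If $\dim \Sing(B) \leq 1$ and $B$ has multiplicity at most $2$ at each point,
then $W$ is terminal.
\end{lemma}

\begin{proof}
Locally $W$ is a hypersurface $y^2 = F$, and $\Sing(W)$ maps bijectively to
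$\Sing(B)$. Hence $W$ is Gorenstein and normal. Take a resolution that is an
isomorphism over the smooth locus, and let $E$ be an exceptional divisor on it.
Its image $Z \subset \Sing(W)$ is a point or a curve. We work analytically near
a general, hence smooth, point of $Z$.

There $F$ has multiplicity $2$. By Weierstrass preparation and completing the
square, $F$ is a unit times $w^2 + \varphi(z_1,z_2,z_3)$ in suitable
coordinates. Absorb a square root of the unit into $y$, and put $u = y-w$ and
$u' = y+w$. The equation of $W$ becomes
\[
uu' = \varphi(z_1,z_2,z_3).
\]
Its singular locus lies in the $3$-space $u = u' = 0$. So after changing the
coordinates $z_i$ we may assume that $z_1$ and $z_2$ vanish on $Z$. By
adjunction, the canonical sheaf is generated by
\[
\omega = \frac{du}{u} \wedge dz_1 \wedge dz_2 \wedge dz_3
= z_1z_2 \left( \frac{du}{u} \wedge \frac{dz_1}{z_1} \wedge
\frac{dz_2}{z_2} \wedge dz_3 \right).
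\]
Let $e$ be a local equation of $E$ at a general point. Each of $du/u$,
$dz_1/z_1$, $dz_2/z_2$ is an integer multiple of $de/e$ plus a holomorphic form,
so the form in parentheses has at most a simple pole along $E$. Since
$\ord_E(z_1z_2) \geq 2$, we get $\ord_E(\omega) \geq 1$.
\end{proof}

We turn to the whole family.

\begin{lemma}
\label{lemma-family}
For $t \in \bC$, the fiber $\cX_t$ is:
\begin{enumerate}
\item \label{family-terminal} terminal;
\item \label{family-rational} rational, provided $t \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\dim \Sing(B_t) \leq 1$. At a singular point,
$\partial_4F_t = 0$ forces $tx_3x_4 = 0$, and therefore $h = 0$ and $dh = 0$.
If $x_3 = 0$, then $(x_0,x_1,x_2)$ is zero or represents one of the six
intersection points of the four lines $x_2 = \pm x_0$, $x_2 = \pm x_1$ in
$\bP^2$. If $x_3 \neq 0$, then $\partial_3h = 0$ gives $x_0x_1 = 0$, and by
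symmetry we may assume $x_0 = 0$. Now $\partial_0h = 0$ gives $x_1 = 0$, and
$h = 0$ gives $x_2 = 0$. Thus $\Sing(B_t)$ lies in a union of seven lines.

Next, at a point of $B_t$ of multiplicity at least $3$, the derivatives
\begin{gather*}
\partial_0^2F_t = 2(x_1^2 - x_2^2), \qquad
\partial_1^2F_t = 2(x_0^2 - x_2^2), \qquad
\partial_2^2F_t = 2(6x_2^2 - x_0^2 - x_1^2), \\
\partial_0\partial_1F_t = x_3^2 + 4x_0x_1, \qquad
\partial_3^2F_t = 2(x_0x_1 + t^2x_4^2)
\end{gather*}
all vanish. The first row gives $x_0 = x_1 = x_2 = 0$, and then the second gives
$x_3 = 0$ and $t = 0$. So Lemma~\ref{lemma-double}
proves~\eqref{family-terminal} everywhere but at the vertex of $\cX_0$.

On the chart $x_4 = 1$, the vertex is the origin of the hypersurface
$V = \{y^2 = h\} \subset \bA^5$. This is normal by the bound on its singular
locus, and its canonical sheaf is generated by
$\omega = dx_0 \wedge \dots \wedge dx_3/y$. Let $E$ be a divisor over $V$ whose
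image is the origin. Choose $i \in \{0,1,2,3\}$ with $\ord_E(x_i)$ minimal, and
set
\[
r = x_i, \qquad \xi_j = x_j/r \quad (0 \leq j \leq 3), \qquad \eta = y/r^2 .
\]
Then $\xi_i = 1$ and $\eta^2 = h(\xi)$. These functions all have nonnegative
order along $E$, so $E$ defines a divisor over the affine birational model
\[
V' = \{\eta^2 = h(\xi),\ \xi_i = 1\} \times \bA^1_r
\]
of $V$. Renaming $r$ as $x_4$ identifies $V'$ with the chart $x_i = 1$ of
$\cX_0$. That chart misses the vertex, so $V'$ is terminal. Hence the generator
$\omega' = dr \wedge \bigwedge_{j \neq i} d\xi_j/\eta$ of its canonical sheaf
satisfies $\ord_E(\omega') \geq 0$. Substitution gives $\omega = \pm r\omega'$,
so $\ord_E(\omega) \geq \ord_E(r) \geq 1$. This
completes~\eqref{family-terminal}.

For~\eqref{family-rational}, put $s = y - tx_3x_4$. The equation of $\cX_t$
becomes
\[
s^2 + 2t\,s\,x_3x_4 = h(x_0,x_1,x_2,x_3).
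\]
When $t \neq 0$ we can solve it for $x_4$. On the chart $x_2 = 1$ this gives
$\bC(\cX_t) = \bC(x_0,x_1,x_3,s)$.
\end{proof}

Lemma~\ref{lemma-family} gives the first two assertions of
Theorem~\ref{main-theorem}, and Lemma~\ref{lemma-X} gives the third. \qed

\begin{thebibliography}{99}

\bibitem{AM}
Michael Artin and David Mumford, \emph{Some elementary examples of unirational
varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25}
(1972), 75--95.

\bibitem{CTO}
Jean-Louis Colliot-Th\'el\`ene and Manuel Ojanguren, \emph{Vari\'et\'es
unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford},
Invent. Math. \textbf{97} (1989), no.~1, 141--158.

\bibitem{dFF}
Tommaso de~Fernex and Davide Fusi, \emph{Rationality in families of threefolds},
Rend. Circ. Mat. Palermo (2) \textbf{62} (2013), no.~1, 127--135.

\bibitem{EGS}
Philip Engel, Olivier de~Gaay~Fortman, and Stefan Schreieder, \emph{Matroids and
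the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704 (2025).

\bibitem{GS}
Philippe Gille and Tam\'as Szamuely, \emph{Central simple algebras and Galois
cohomology}, Cambridge Studies in Advanced Mathematics, vol.~101, Cambridge
University Press, 2006.

\bibitem{HM}
Christopher~D. Hacon and James M\textsuperscript{c}Kernan, \emph{On Shokurov's
rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007), no.~1,
119--136.

\bibitem{kollar}
J\'anos Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge
Tracts in Mathematics, vol.~200, Cambridge University Press, 2013.

\bibitem{KT}
Maxim Kontsevich and Yuri Tschinkel, \emph{Specialization of birational types},
Invent. Math. \textbf{217} (2019), no.~2, 415--432.

\bibitem{nakayama}
Noboru Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs,
vol.~14, Mathematical Society of Japan, Tokyo, 2004.

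\bibitem{NS}
Johannes Nicaise and Evgeny Shinder, \emph{The motivic nearby fiber and
degeneration of stable rationality}, Invent. Math. \textbf{217} (2019), no.~2,
377--413.

\bibitem{ottem}
John~Christian Ottem, \emph{Very general quartic sixfolds are not stably
rational}, arXiv:2609.10231 (2026).

\bibitem{perry}
Alexander Perry, \emph{Rationality does not specialize among terminal
fourfolds}, Algebra Number Theory \textbf{11} (2017), no.~9, 2193--2196;
arXiv:1608.00951.

\bibitem{totaro}
Burt Totaro, \emph{Rationality does not specialise among terminal varieties},
Math. Proc. Cambridge Philos. Soc. \textbf{161} (2016), no.~1, 13--15.

\bibitem{voisin}
Claire Voisin, \emph{Unirational threefolds with no universal codimension $2$
cycle}, Invent. Math. \textbf{201} (2015), no.~1, 207--237.

\end{thebibliography}

\end{document}
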